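# Witt indices of Pfister multiples from one quadratic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Shea proved that $i_1(\pi\otimes q)\ge(\dim\pi)\,i_1(q)$ whenever $\pi$ is a Pfister form and $\pi\otimes q$ is anisotropic. We derive this directly from the definitions, by solving one quadratic equation and writing down the required totally isotropic subspace. The proof uses no structure theory of quadratic forms. It applies unchanged in characteristic 2, to singular forms, and to systems of forms.

## 1. Introduction

Write $i(q)$ for the Witt index of a quadratic form $q$ over a field $F$, and $F(q)$ for the function field of the affine quadric $q=0$. If $q$ is anisotropic of dimension at least 2, its *first Witt index* is $i_1(q)=i(q_{F(q)})$. Its generic splitting tower, kernel forms and higher Witt indices are defined by $F_0=F$, $q_0=q$ and
$$F_{j+1}=F_j(q_j),\qquad q_{j+1}=\big((q_j)_{F_{j+1}}\big)_{\rm an},\qquad i_{j+1}(q)=i_1(q_j).$$
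The process stops at the first $h$ with $\dim q_h\le1$.

**Theorem A** (O'Shea [O, Theorem 2.4], for $\operatorname{char}F\neq2$). *Let $q$ be anisotropic of dimension at least 2, and let $\pi$ be similar to a Pfister form. If $0\le j<h$ and $\pi\otimes q_j$ is anisotropic over $F_j$, then*
$$i_1(\pi\otimes q_j)\ge(\dim\pi)\,i_{j+1}(q).$$
*In particular, if $\pi\otimes q$ is anisotropic, then $i_1(\pi\otimes q)\ge(\dim\pi)\,i_1(q)$.*

We prove it in the following more general form, which takes no extra work.

**Theorem B.** *Let $F$ be any field. Let $p$ and $q$ be quadratic forms over $F$, with $q$ irreducible as a polynomial, and let $\pi$ be similar to a (bilinear) Pfister form. Then $\pi\otimes q$ is irreducible, and*
$$i\big((\pi\otimes p)_{F(\pi\otimes q)}\big)\ \ge\ (\dim\pi)\; i\big(p_{F(q)}\big).$$

### Previously known results and proofs

**Via essential dimension.** The proof of Theorem A in [O] combines three results:

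- the theorem of Elman and Lam [EL], which gives $i_1(\pi\otimes q)\ge\dim\pi$;
- Roussey's theorem [R1, R2] that $\pi\otimes p$ is isotropic over $F(\pi\otimes q)$ if $p$ is isotropic over $F(q)$;
- the Karpenko–Merkurjev theorem [KM] on the essential dimension of quadrics, which rests on algebraic cycles.

Lorenz and Zemková [LZ, Theorem 3.3] prove the characteristic 2 case in the same way, using [Z] and [T] for the last two inputs.

**Via subforms.** The inequality of Theorem B is also known. Its hyperbolic case is due to Fitzgerald [F, Theorem 3.2]. Lorenz and Zemková, who carry the results of the journal version of [O] over to characteristic 2, prove it for both the Witt index and the defect [LZ, §4]. I claim no priority for it in any characteristic.

The shortest argument I can assemble from the literature avoids [KM]. It is Roussey's argument [R2, Lemma 3.10], with multiplicities counted. I treat it as known, although I have not compared it in detail with [LZ, §4] or the journal version of [O]. In characteristic not 2, with $\pi=\langle1,a\rangle$ and $K=F(\pi\otimes q)$, it runs as follows.

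1. Write $-a$ as a product of two values of $q_K$. After treating degenerate cases separately, find a form $\langle1,e\rangle$ that represents $-a$ and is similar to a subform of $q_K$.
2. Use the generic property of $F(q)$ [Kn] to bound the index of $p$ over $K(\sqrt{-e})$.
3. Use Witt decomposition and the structure theorem for isotropy over quadratic extensions [L, Ch. VII, §3] to split off from $p_K$ a hyperbolic form and a multiple of $\langle1,e\rangle$.
4. Use the fact that the isotropic Pfister form $\langle1,a\rangle\otimes\langle1,e\rangle$ is hyperbolic.

In characteristic 2, the structure theorem in step 3 has several versions, depending on the type of the form and on the separability of the extension [LZ, §2].

### What is new

The contribution is the proof in §3. It uses none of the three theorems in the first approach, and none of the theorems in steps 2–4 of the second. No form is diagonalised or decomposed, and nothing is used about Pfister forms beyond their definition. What remains is a count of transcendence degrees and the expansion of $p(u+\theta v)$.

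One argument therefore covers all characteristics and all types of forms. It also gives an extension to systems of quadratic forms (§4), which I have not seen stated.

Two ideas are borrowed. Passing to a quadratic extension over which a plane in $q$ becomes isotropic is the idea behind Roussey's argument. Identity (2) below is Scharlau's transfer for the functional $1\mapsto1$, $\theta\mapsto0$ [L, Ch. VII, §§1–2], written out by hand. The simplification comes from choosing $\theta$ so that the transfer of $p$ is literally $p\perp ap$, while the extension field literally contains $F(q)$.

## 2. Definitions

A quadratic form $p$ on $F^m$ is a homogeneous polynomial of degree 2 in $m$ variables. Its polar form $b_p$ is given by
$$p(u+tv)=p(u)+t\,b_p(u,v)+t^2p(v).$$
We let $i(p)$ be the largest dimension of a subspace on which $p$ vanishes. This is the Witt index for regular forms in characteristic not 2, and the total isotropy index of [LZ] in characteristic 2. It cannot decrease under field extension.

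The form $\langle1,a\rangle\otimes p=p\perp ap$ is $(u,v)\mapsto p(u)+ap(v)$. A form similar to a Pfister form is
$$\pi=c\,\langle1,a_1\rangle\otimes\dots\otimes\langle1,a_n\rangle,\qquad c,a_1,\dots,a_n\in F^\times,$$
and it has dimension $2^n$.

If $q$ is an irreducible form in $d$ variables, then $F(q)$ is the fraction field of $F[X_1,\dots,X_d]/(q)$. Equivalently, $F(q)\cong F(z)$ for any *generic zero* $z$ of $q$, meaning a zero in some extension field with $\operatorname{trdeg}_FF(z)\ge d-1$. Indeed, if $z_2,\dots,z_d$ (say) are algebraically independent, then by Gauss's lemma $q(X_1,z_2,\dots,z_d)$ is, up to a scalar, the minimal polynomial of $z_1$ over $F(z_2,\dots,z_d)$.

An anisotropic form of dimension at least 2 is irreducible, since a linear factor would have a nontrivial zero. If $q$ is irreducible, then so is $q(X)+aq(Y)$, as one sees by setting $Y=0$.

## 3. The proof

**Lemma.** *Let $p$ and $q$ be forms on $F^m$ and $F^d$, with $q$ irreducible, and let $a\in F^\times$. Then*
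$$i\big((p\perp ap)_{F(q\perp aq)}\big)\ge2\,i\big(p_{F(q)}\big).$$

*Proof.* Put $r=i(p_{F(q)})$ and $K=F(q\perp aq)=F(x,y)$, where $(x,y)$ is a generic zero of $q\perp aq$. Thus $q(x)=-aq(y)$ and $\operatorname{trdeg}_FK=2d-1$. Also $q(y)\ne0$, because $q(X)+aq(Y)$ does not divide $q(Y)$.

Let $\theta$ be a root of the quadratic polynomial $q(x+Ty)\in K[T]$. Put $E=K(\theta)$ and $z=x+\theta y$. Dividing the equation $q(z)=0$ by $q(y)$ gives
$$\theta^2=a+s\theta,\qquad\text{where } s=-b_q(x,y)/q(y)\in K.\tag{1}$$

*Step 1: $E$ contains $F(q)$.* The relation $q(z-\theta y)+aq(y)=0$ is a quadratic equation for $\theta$ over $F(z,y)$, with leading coefficient $q(y)\neq0$. So $E=F(z,y,\theta)$ is algebraic over $F(z,y)$. Since $y$ has $d$ coordinates, $\operatorname{trdeg}_FF(z)\ge(2d-1)-d=d-1$. Hence $F(z)\cong F(q)$, and $p$ vanishes on an $r$-dimensional $E$-subspace $W\subseteq E^m$.

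*Step 2: view $W$ over $K$.* If $E=K$, then $p\perp ap$ vanishes on $W\times W$, and we are done. Otherwise $E=K\oplus K\theta$. For $u,v\in K^m$, equation (1) gives
$$p(u+\theta v)=\big(p(u)+a\,p(v)\big)+\theta\,\big(b_p(u,v)+s\,p(v)\big).\tag{2}$$
So $p\perp ap$ vanishes on $\{(u,v)\in K^m\times K^m: u+\theta v\in W\}$. This $K$-subspace has dimension $\dim_KW=2r$. ∎

*Proof of Theorem B.* Apply the Lemma $n$ times, at the $k$-th step replacing $(p,q)$ by $(p\perp a_kp,\ q\perp a_kq)$. The second form stays irreducible, and the index at least doubles each time. The scalar $c$ changes neither indices nor function fields. ∎

*Proof of Theorem A.* Since $j<h$, the form $q_j$ is anisotropic of dimension at least 2, hence irreducible. Apply Theorem B over $F_j$ with both forms equal to $q_j$. Its left side is $i_1(\pi\otimes q_j)$, and its right side is $(\dim\pi)\,i_{j+1}(q)$. ∎

## 4. Complements

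**Special cases.** Theorem B contains Roussey's theorem (the case $i(p_{F(q)})\ge1$), Fitzgerald's theorem (the case $i(p_{F(q)})=\frac12\dim p$), and the bound $i_1(\pi\otimes q)\ge\dim\pi$. So two of the three facts used in the original proof of Theorem A are now consequences of the argument.

The factor $\dim\pi$ cannot be improved, since equality holds in Theorem A for generic Pfister forms [O, Proposition 3.1].

**Systems of forms.** Let $P=(p_1,\dots,p_k)$ be a system of quadratic forms on $F^m$. Let $i(P)$ be the largest dimension of a subspace on which all the $p_l$ vanish, and put $\pi\otimes P=(\pi\otimes p_1,\dots,\pi\otimes p_k)$. Systems have no Witt decomposition in general, but the proof above does not need one.

**Theorem C.** *For $q$ and $\pi$ as in Theorem B, and every system $P$ of quadratic forms over $F$,*
$$i\big((\pi\otimes P)_{F(\pi\otimes q)}\big)\ge(\dim\pi)\,i\big(P_{F(q)}\big).$$

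*Proof.* In the Lemma, $K$, $E$ and $\theta$ depend only on $q$ and $a$. By Step 1, there is a subspace $W\subseteq E^m$ of dimension $r=i(P_{F(q)})$ on which every $p_l$ vanishes. The $2r$-dimensional subspace constructed in Step 2 depends only on $W$ and $\theta$, so every $p_l\perp ap_l$ vanishes on it. Now iterate as in the proof of Theorem B. ∎
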